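\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bbV}{\mathbb V}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\AC}{\mathrm{AC}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Multi-rate systems with arbitrary viscosity]{Balanced-Viscosity solutions for multi-rate systems with arbitrary viscosity}
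\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-dimensional systems that couple an equilibrium condition for a variable $u$ with a rate-independent flow rule for a variable $z$. Mielke, Rossi and Savar\'e identified their vanishing-viscosity limit for two quadratic viscosities of sizes $\eps^\alpha$ and $\eps$. We identify it for arbitrary convex superlinear approximations of the dissipation potential, with any number of rates, any coupling and any growth. Along a subsequence, the limit obeys a single subdifferential inclusion in which, at jumps, the elastic domain is replaced by a member of a continuous increasing family of convex sets. In the state-independent case every such family occurs, and every solution of the inclusion is a viscous limit up to a vanishing force.

Compactness comes from a new estimate. If the energy is uniformly convex in $u$ and the dissipation is Lipschitz in the state, then the length of every arc of the graph of a viscous solution is bounded by a multiple of its chord, uniformly with respect to the viscosity. Examples show that neither hypothesis can be omitted.
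\end{abstract}
\maketitle

\section{Introduction}

Quasistatic models for plasticity, damage and delamination involve a displacement $u$, which is in equilibrium at all times, and an internal variable $z$, which is subject to dry friction. For a finite-dimensional state $q=(u,z)\in\R^n\times\R^m=\R^d$ they take the form
\begin{equation}\label{ris}
\D_u\cE(t,q)=0,\qquad \partial\cR_0(q,z')+\D_z\cE(t,q)\ni0\qquad\text{in }(0,T),
\end{equation}
with an energy $\cE$ and a dissipation potential $\cR_0$ that is convex and positively $1$-homogeneous in the rate. If $\cE$ is not convex, solutions may jump, and \eqref{ris} does not describe how. One remedy is global stability, which leads to energetic solutions \cite{MT04}. Another, proposed in \cite{EM06} and developed in \cite{MRS12}, is to add a small viscosity and to pass to the limit in the reparameterized graphs of the solutions.

Mielke, Rossi and Savar\'e \cite{MRS16} applied the second method to the \emph{multi-rate} system
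\begin{equation}\label{two}
\eps^\alpha\bbV_u(q)u'+\D_u\cE(t,q)=0,\qquad
\partial\cR_0(q,z')+\eps\bbV_z(q)z'+\D_z\cE(t,q)\ni0 .
\end{equation}
Their Theorems 4.5 and 5.3 show that the limit curves $s\mapsto(\sft,\mathsf u,\mathsf z)$ satisfy an energy-dissipation balance, and that this balance is equivalent to
\begin{equation}\label{twolim}
\begin{gathered}
\theta_u\bbV_u\mathsf u'+(1{-}\theta_u)\D_u\cE=0,\qquad
\theta_z\bbV_z\mathsf z'+(1{-}\theta_z)\big(\partial\cR_0(\sfq,\mathsf z')+\D_z\cE\big)\ni0,\\
\sft'\theta_u=\sft'\theta_z=0 .
\end{gathered}
\end{equation}
The functions $\theta_u,\theta_z$ take values in $[0,1]$ and are linked by $\theta_u(1{-}\theta_z)=0$ for $\alpha>1$, by $\theta_u=\theta_z$ for $\alpha=1$, and by $\theta_z(1{-}\theta_u)=0$ for $\alpha<1$. The limit passage presupposes the bound
\begin{equation}\label{BV}
\sup_\eps\int_0^T|q_\eps'|\dd t<\infty .
\end{equation}
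In \cite[Prop.~3.2]{MRS16} this bound is derived by differentiating the equation for $u$, for $\mathrm C^2$ energies that are uniformly convex in $u$, constant $\bbV_u$, and well-prepared initial data.

Mielke and Rossi \cite{MR23} extended the theory to Banach spaces, nonsmooth energies, and state-independent viscous potentials of the form $\eps^{-\alpha}\mathcal V_u(\eps^\alpha u')+\eps^{-1}\mathcal V_z(\eps z')$. They find the same three cases. The bound on $u_\eps'$ is again a separate requirement, checked under further structural conditions. Applications to elasto-plastic damage are in \cite{CR21,CLR22}. General families of state-independent potentials were considered by Bonaschi and Rossi \cite{BR17} when friction acts on all variables, so that \eqref{BV} follows from the energy estimate. They give conditions under which the limit is governed by an abstract contact potential, and they obtain a reverse approximation for two specific families.

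In this paper we keep the finite-dimensional setting of \cite{MRS16} and drop the structure of the viscosity. We consider
\begin{equation}\label{visc}
\partial\cR_\eps(q,q')+\D_q\cE(t,q)\ni0\qquad\text{in }(0,T),
\end{equation}
where the $\cR_\eps$ are \emph{any} convex superlinear potentials that $\Gamma$-converge to $\cR_0$ and depend equicontinuously on $q$. We obtain three results.

\emph{The limit system.} Along a subsequence, the sublevel sets of $\cR_\eps^*(q,\cdot)$ converge to a continuous increasing family of convex sets $K_\theta(q)$, $\theta\in[0,1]$, which leads from the elastic domain $\partial\cR_0(q,0)$ to $\R^d$. We call this family the \emph{profile}. Let $\cH_\theta(q,\cdot)$ be the support function of $K_\theta(q)$. By Theorems \ref{th:conv} and \ref{th:main}, the limit curves satisfy an energy-dissipation balance that is equivalent to
\begin{equation}\label{lim}
\partial\cH_{\theta(s)}(\sfq(s),\sfq'(s))+\D_q\cE(\sft(s),\sfq(s))\ni0,\qquad \sft'(s)\,\theta(s)=0 .
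\end{equation}
The three cases of \eqref{twolim} correspond to three particular profiles. Corollary \ref{cor:N} gives the explicit system for any number of quadratic viscosities.

\emph{The length estimate.} Let $\D_q\cE$ be locally Lipschitz, let $\cE$ be uniformly convex in $u$, and let the dependence of $\cR_\eps$ on $q$ be Lipschitz. Theorem \ref{th:length} states that
\begin{equation}\label{chord}
\int_a^b|q_\eps'|\dd t\le C\big(b-a+|q_\eps(b)-q_\eps(a)|\big)\qquad\text{for all }0\le a<b\le T,
\end{equation}
with a constant that does not depend on the form of the viscosity. Thus \eqref{BV} need not be assumed, and the arclength parameterizations have bi-Lipschitz limits. We also prove \eqref{chord} for system \eqref{two} with merely continuous $\cR_0$, $\bbV_u$, $\bbV_z$ and arbitrary bounded initial data.

\emph{Exactness.} In the state-independent case the description is complete. Every profile is generated by some viscosity (Proposition \ref{pr:real}). Every solution of \eqref{lim} is a strong limit of solutions of \eqref{visc} with a uniformly vanishing right-hand side (Theorem \ref{th:main}).

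The proof of \eqref{chord} does not differentiate the equation. It builds on the mean-width argument of Manselli and Pucci \cite{MP91} for steepest descent curves; see \cite{DLS10,DDDL15,ST17} for self-contracted curves and for orbits of nested convex sets. That argument uses that the future of the curve lies in a uniformly pointed cone. This fails for \eqref{visc}, because of the loading, the nonconvexity in $z$ and the state dependence. We recover it for a penalized future, and we replace Euclidean angles by a triangular system of inequalities for Bregman distances.

Without uniform convexity in $u$, our convergence theorem remains conditional on \eqref{BV}. Section \ref{ss:convex} shows that absolutely continuous limits may then fail to exist. For weaker solution concepts in the frictionless case we refer to \cite{AR17,ARS26}. We make no claim in infinite dimensions.

\para{Plan of the paper.}
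Section \ref{s:setup} lists the assumptions. Section \ref{s:apriori} proves \eqref{chord}. In Section \ref{s:limit} we construct the profile and pass to the limit. Section \ref{s:phys} contains the characterization of the solutions and its consequences, and Section \ref{s:ex} the examples.

\para{Notation.}
Rates are written $v=(v_u,v_z)$, and $X_R:=\{|u|\le R,\ |z|\le R\}$. Subdifferentials and conjugates of dissipation potentials refer to their second argument. The normal cone to a convex set $A$ at $\xi$ is $N_A(\xi)$; it is empty if $\xi\notin A$. For a scalar function $P$ of time we put $P_{ab}:=P(b)-P(a)$. The parameter $\eps$ runs through a null sequence, and $c,C$ are positive constants independent of $\eps$.

\section{Setup}\label{s:setup}

\para{Dissipation.} We consider functions $\cR_\eps,\cR_0:\R^d\times\R^d\to[0,\infty]$ with the following properties.
\begin{itemize}
\item[(R1)] For all $\eps>0$ and $q$, the function $\cR_\eps(q,\cdot)$ is convex, lower semicontinuous and superlinear, and $\cR_\eps(q,0)=0$.
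\item[(R2)] For all $q$, the functions $\cR_\eps(q,\cdot)$ $\Gamma$-converge to $\cR_0(q,\cdot)$. The limit is positively $1$-homogeneous, and $\cR_0(q,v)\ge c_0|v_z|$ for some $c_0>0$.
\item[(R3)] For every $R$ there is a modulus of continuity $\omega_R$ such that, for all $\eps>0$, $v\in\R^d$ and $q_1,q_2\in X_R$,
\[
\cR_\eps(q_1,v)\le\cR_\eps(q_2,\lambda v)\qquad\text{with }\lambda=1+\omega_R(|q_1-q_2|).
\]
\end{itemize}
Condition (R3) is void for state-independent potentials, and it is preserved by sums and by $\eps$-dependent positive factors. It holds for a continuous potential that depends on a fixed block of $v$ and is homogeneous and positive definite in that block. Hence (R1)--(R3) cover \eqref{two} under the hypotheses of \cite{MRS16}. Since the value $\infty$ is allowed, they also cover unidirectional flow rules.

Put $K(q):=\partial\cR_0(q,0)\subset\R^d$. By (R1), $\cR^*_\eps$ is finite and nonnegative, and $\cR_\eps^*(q,0)=0$. The dual form of (R3) is
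\begin{equation}\label{dualR3}
\cR_\eps^*(q_2,\xi/\lambda)\le\cR_\eps^*(q_1,\xi),
\end{equation}
so $\cR_\eps^*$ is jointly continuous. By (R3), the convergence in (R2) persists along converging states. Conjugation is continuous for $\Gamma$-convergence \cite[Thm.~11.34]{RW98}. Therefore
\begin{equation}\label{Gamma}
q_\eps\to q\quad\Longrightarrow\quad
\cR_\eps(q_\eps,\cdot)\xrightarrow{\Gamma}\cR_0(q,\cdot)
\quad\text{and}\quad
\cR^*_\eps(q_\eps,\cdot)\xrightarrow{\Gamma}I_{K(q)},
\end{equation}
where $I_{K(q)}$ equals $0$ on $K(q)$ and $\infty$ elsewhere.

\para{Energy.} As in \cite{MRS16}, we require
\begin{itemize}
\item[(E)] $\cE\in\mathrm C^1([0,T]\times\R^d)$ is positive, $\cE(t,q)\ge c|q|^2-C$, and $|\partial_t\cE|\le C\cE$.
\end{itemize}
Conditions (R1)--(R3) and (E) are in force throughout.

\para{Viscous solutions.}
A solution of \eqref{visc} is a curve $q_\eps\in\AC([0,T];\R^d)$ such that
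\begin{equation}\label{dual}
q_\eps'\in\partial\cR_\eps^*(q_\eps,\xi_\eps)\quad\text{a.e.},\qquad\text{where }\xi_\eps(t):=-\D_q\cE(t,q_\eps(t)).
\end{equation}
The right-hand side is upper semicontinuous with nonempty compact convex values. So the Cauchy problem has local solutions \cite[Ch.~2]{AC84}, and they are locally Lipschitz. Along a solution,
\begin{equation}\label{energy}
\tfrac{\mathrm d}{\mathrm dt}\cE(t,q_\eps)=\partial_t\cE(t,q_\eps)-\langle\xi_\eps,q_\eps'\rangle,
\qquad \langle\xi_\eps,q_\eps'\rangle\ge\cR_\eps(q_\eps,q_\eps')\ge0 .
\end{equation}
By (E) and Gronwall's lemma, solutions extend to $[0,T]$. Those starting in a given bounded set remain in some $X_R$, with $R$ independent of $\eps$.

\section{A priori estimates}\label{s:apriori}

In this section $(q_\eps)$ is a family of solutions of \eqref{visc} with bounded initial data, and $X_R$ contains their values. We abbreviate $\Delta_\eps(a,b):=b-a+|q_\eps(b)-q_\eps(a)|$. The energy identity controls the variable $z$.

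\begin{lemma}\label{le:basic}
There are numbers $\delta_\eps\to0$ such that, for all $a<b$,
\[
\int_a^b\langle\xi_\eps,q_\eps'\rangle\dd t\le C\Delta_\eps(a,b),\qquad
c_0\int_a^b|z_\eps'|\dd t\le C\Delta_\eps(a,b)+\delta_\eps\int_a^b|q_\eps'|\dd t .
\]
If $\cR_\eps\ge\cR_0$, one can take $\delta_\eps=0$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{energy}, because $\cE$ is Lipschitz on $[0,T]\times X_R$. Let $\delta_\eps\in[0,c_0]$ be the supremum of $c_0|v_z|-\cR_\eps(q,v)$ over $q\in X_R$ and $|v|\le1$. By \eqref{Gamma} and compactness, $\delta_\eps\to0$. Convexity gives $\cR_\eps(q,v)\ge c_0|v_z|-\delta_\eps(1+|v|)$ for all $v$. With \eqref{energy} this yields the second bound.
\end{proof}

To control $u$ we use the following condition on the energy.
\begin{itemize}
\item[(E1)] For every $R$ there are $\mu,L>0$ such that, on $[0,T]\times X_R$, the map $\D_q\cE$ is $L$-Lipschitz and
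\[
\langle\D_u\cE(t,u_1,z)-\D_u\cE(t,u_2,z),u_1-u_2\rangle\ge\mu|u_1-u_2|^2 .
\]
\end{itemize}
We combine it with one of two conditions on the dissipation.
\begin{itemize}
\item[(L)] Condition (R3) holds with linear moduli $\omega_R(r)=L_Rr$.
\item[(Q)] There is a splitting $v_u=(v_1,\dots,v_N)$ such that
\[
\cR_\eps(q,v)=\sum_{j=1}^N\frac{\eps_j}2\langle\bbV_j(q)v_j,v_j\rangle+\mathcal S_\eps(q,v_z).
\]
Here the $\eps_j>0$ depend arbitrarily on $\eps$, and the matrices $\bbV_j(q)$ are symmetric, positive definite and continuous in $q$.
\end{itemize}
Every state-independent family satisfies (L), and system \eqref{two} satisfies (Q).

\begin{theorem}[Length estimate]\label{th:length}
Assume \textup{(E1)}, and either \textup{(L)} or \textup{(Q)}. Then \eqref{chord} holds for all sufficiently small $\eps$, and for all $\eps$ if $\cR_\eps\ge\cR_0$. In case \textup{(L)} the constant depends only on $d$, $\cE$, $R$, $c_0$ and $L_R$.
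\end{theorem}

The core of the proof is a statement about curves. In it we write $x_s$ for $x(s)$.

\begin{lemma}\label{le:geom}
Let $X\subset\R^d$ be convex, $x\in\AC([a,b];X)$, $\Lambda\ge1$, and let $P\in\AC([a,b])$ be nondecreasing. For each $t\in[a,b)$ let $F_t\in\mathrm C^1(\R^d)$ have a gradient $G_t$ with
\[
\langle G_t(y)-G_t(\tilde y),y-\tilde y\rangle\ge|y-\tilde y|^2,\qquad
|G_t(y)-G_t(\tilde y)|\le\Lambda|y-\tilde y|\qquad\text{on }X.
\]
Suppose that for all $a\le t<r\le b$ there is $p\in[t,r]$ such that
\begin{equation}\label{hyp}
\langle G_t(x_s)-G_t(x_p),x'(s)\rangle\le P_{tr}\,P'(s)\qquad\text{for a.a. }s\in(t,r).
\end{equation}
Then $\int_a^b|x'|\dd s\le C(d,\Lambda)\,(|x_b-x_a|+P_{ab})$.
\end{lemma}

\begin{proof}
\step{Step 1: a Bregman inequality.}
Fix $t<r$ and the corresponding $p$. For $y\in X$ put
\[
h(y):=F_t(y)-F_t(x_p)-\langle G_t(x_p),y-x_p\rangle\ \ge\ \tfrac12|y-x_p|^2 .
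\]
Condition \eqref{hyp} says that $\frac{\mathrm d}{\mathrm ds}h(x_s)\le P_{tr}P'(s)$ on $(t,r)$. Integration over $(p,r)$ gives $|x_r-x_p|\le2P_{tr}$. Integration over $(t,s)$ gives $h(x_s)-h(x_t)\le P_{tr}P_{ts}$. Set $\nu_{t,r}:=-\D h(x_t)=G_t(x_p)-G_t(x_t)$. By the uniform convexity of $h$,
\begin{gather}
\langle\nu_{t,r},x_s-x_t\rangle\ge\tfrac12|x_s-x_t|^2-P_{tr}P_{ts}\qquad\text{for all }s\in[t,r],\label{nu1}\\
|\nu_{t,r}|\le\Lambda\big(|x_r-x_t|+2P_{tr}\big).\label{nu2}
\end{gather}
For $t=a$ and $r=b$, \eqref{nu1} implies $|x_s-x_a|\le2|\nu_{a,b}|+2P_{ab}$. Hence
\begin{equation}\label{diam}
\max_{s\in[a,b]}|x_s-x_b|\le 6\Lambda\big(|x_b-x_a|+P_{ab}\big).
\end{equation}

\step{Step 2: the penalized future lies in a pointed cone.}
Let $\gamma:=\frac12(5\Lambda)^{-d-1}$ and $M:=\gamma^{-1/2}>2$. Fix $t\in[a,b)$, and call $r\in(t,b]$ \emph{good} if $|x_r-x_t|>MP_{tr}$. For good $r$ put
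\[
w_r:=\frac{x_r-x_t}{|x_r-x_t|},\qquad n_r:=\frac{\nu_{t,r}}{|x_r-x_t|}.
\]
By \eqref{nu1} and \eqref{nu2}, for all good $s\le r$,
\begin{equation}\label{triang}
|n_r|\le2\Lambda,\qquad\langle n_r,w_s\rangle\ge-\gamma,\qquad\langle n_r,w_r\rangle\ge\tfrac12-\gamma .
\end{equation}
Let $y$ lie in the convex hull of the $w_r$. By Carath\'eodory's theorem, $y$ is a convex combination $\sum_{j=0}^d\lambda_jw_{r_j}$ with good times $r_0\ge\dots\ge r_d$. Testing with $n_{r_j}$ and using \eqref{triang}, we find
\[
2\Lambda|y|\ge\langle n_{r_j},y\rangle\ge\tfrac12\lambda_j-\gamma-2\Lambda\sum_{i<j}\lambda_i .
\]
So the numbers $\sigma_j:=|y|+\gamma+\sum_{i<j}\lambda_i$ satisfy $\lambda_j\le4\Lambda\sigma_j$, and thus $\sigma_{j+1}\le5\Lambda\sigma_j$. Therefore $1\le\sigma_{d+1}\le(5\Lambda)^{d+1}(|y|+\gamma)$, which means $|y|\ge\gamma$.

Let $y_0$ be the point of least norm in the closed convex hull of the $w_r$, and let $e_t:=-y_0/|y_0|$. If there is no good time, let $e_t$ be any unit vector. Then $\langle e_t,w_r\rangle\le-\gamma$ for all good $r$. Consequently, for every unit vector $e$ with $|e-e_t|\le\gamma$,
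\begin{equation}\label{cap}
\langle e,x_r-x_t\rangle\le MP_{tr}\qquad\text{for all }r\in[t,b].
\end{equation}
Indeed, the left-hand side is nonpositive for good $r$, and for the other $r$ the inequality is immediate.

\step{Step 3: averaging over directions.}
For a unit vector $e$ put
\[
g_e(s):=\langle e,x_s\rangle-MP(s),\qquad m_e(t):=\max_{[t,b]}g_e,\qquad Z_e:=\{t:\ m_e(t)=g_e(t)\}.
\]
The function $m_e$ is nonincreasing and absolutely continuous, and $m_e'=g_e'$ a.e.\ in $Z_e$. Hence
\[
\int_{Z_e}|\langle e,x'\rangle|\dd t\le m_e(a)-m_e(b)+MP_{ab}\le\max_s|x_s-x_b|+2MP_{ab}.
\]
The set $\{(t,e):t\in Z_e\}$ is closed. By \eqref{cap} it contains all pairs with $|e-e_t|\le\gamma$. We integrate over the unit sphere, with its normalized measure, and obtain
\[
c_*\int_a^b|x'|\dd t\le\max_s|x_s-x_b|+2MP_{ab},\qquad
c_*:=\min_{|e_0|=|w|=1}\int_{\{|e-e_0|\le\gamma\}}|\langle e,w\rangle|\dd e .
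\]
The number $c_*$ is positive and depends only on $d$ and $\gamma$. Now \eqref{diam} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:length}]
We omit the index $\eps$ on the solution. It suffices to prove
\begin{equation}\label{goal}
\int_a^b|q'|\dd t\le C\Big(\Delta(a,b)+\int_a^b|z'|\dd t\Big).
\end{equation}
Indeed, Lemma \ref{le:basic} then gives \eqref{chord} as soon as $C\delta_\eps\le c_0/2$.

\step{Case (L).}
Let $\kappa:=\mu/2+L+2L^2/\mu$ and
\[
F_t(u,z):=\frac2\mu\Big(\cE(t,u,z)+\frac\kappa2|z|^2\Big).
\]
For $q_1,q_2\in X_R$ with $q_1-q_2=(\bar u,\bar z)$, condition (E1) gives
\[
\langle\D_q\cE(t,q_1)-\D_q\cE(t,q_2),q_1-q_2\rangle\ge\mu|\bar u|^2-2L|\bar u||\bar z|-L|\bar z|^2 .
\]
So $G_t=\D F_t$ has the monotonicity and Lipschitz properties required in Lemma \ref{le:geom} on $X_R$, with $\Lambda=2(L+\kappa)/\mu$. Define the nondecreasing functions
\[
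V(t):=\int_0^t|q'|\dd s,\qquad J(t):=\int_0^t\big(1+|z'|+\langle\xi,q'\rangle\big)\dd s .
\]

Given $t<r$, let $p$ minimize the continuous function $s\mapsto\cR_\eps^*(q_s,\xi_s)$ on $[t,r]$. For $s\in(t,r)$ and $\lambda:=1+L_R|q_s-q_p|$, inequality \eqref{dualR3} gives
\[
\cR_\eps^*(q_s,\xi_p/\lambda)\le\cR_\eps^*(q_p,\xi_p)\le\cR_\eps^*(q_s,\xi_s).
\]
By \eqref{dual} this implies $\langle\xi_p/\lambda-\xi_s,q'(s)\rangle\le0$ for a.a.\ $s$. Thus
\[
\langle\xi_p-\xi_s,q'(s)\rangle\le(\lambda-1)\langle\xi_s,q'(s)\rangle\le L_RV_{tr}J'(s).
\]
The vector $\frac\mu2(G_t(q_s)-G_t(q_p))$ differs from $\xi_p-\xi_s$ by at most
\[
2L(r-t)+\kappa|z_s-z_p|\le(2L+\kappa)J_{tr}.
\]
Hence, with $C_1:=2(L_R+2L+\kappa)/\mu$,
\[
\langle G_t(q_s)-G_t(q_p),q'(s)\rangle\le C_1\big(V_{tr}J'(s)+J_{tr}V'(s)\big).
\]
It follows that \eqref{hyp} holds with $P:=\delta V+C_1J/\delta$, for every $\delta>0$. Lemma \ref{le:geom} yields
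\[
V_{ab}\le C_2\big(|q_b-q_a|+\delta V_{ab}+C_1J_{ab}/\delta\big),
\]
where $C_2=C(d,\Lambda)$ does not depend on $\delta$. We choose $\delta=1/(2C_2)$ and absorb $V_{ab}$ on the left. The first bound of Lemma \ref{le:basic} then gives \eqref{goal}.

\step{Case (Q).}
There are finitely many orderings of the $\eps_j$, so we may assume $\eps_1\ge\dots\ge\eps_N$. Let $\eta_j:=-\D_{u_j}\cE$, so that $\eps_j\bbV_j(q)u_j'=\eta_j$ along the solution.

Fix $k$. For $(t,q)\in[0,T]\times X_R$, let $\hat q$ be obtained from $q$ by minimizing $\cE(t,\cdot)$ over the blocks $u_k,\dots,u_N$. By (E) and (E1), $\hat q$ is unique, bounded and continuous in $(t,q)$. We take $\mu$ and $L$ for a set $X_{R'}$ containing all $q$ and $\hat q$. The function $W_k(t,q):=\cE(t,q)-\cE(t,\hat q)$ is of class $\mathrm C^1$, and
\[
\D_{t,q}W_k=\D_{t,q}\cE(t,q)-\D_{t,q}\cE(t,\hat q),\qquad
\frac\mu2|q-\hat q|^2\le W_k\le\frac1{2\mu}\sum_{j\ge k}|\eta_j|^2 .
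\]
Since $\D_q\cE$ is $L$-Lipschitz in $t$, mixed differences show that $\partial_t\cE$ is $L$-Lipschitz in $q$. So $|\D_{t,q}W_k|\le C\sqrt{W_k}$, and $\sqrt{W_k}$ is Lipschitz on $[0,T]\times X_R$.

Put $w_k(t):=\sqrt{W_k(t,q(t))}$. Then
\[
2w_kw_k'\le-\sum_{j\ge k}\langle\eta_j,u_j'\rangle+Cw_k\Big(1+|z'|+\sum_{j<k}|u_j'|\Big).
\]
The ordering of the $\eps_j$ gives
\[
\sum_{j\ge k}\langle\eta_j,u_j'\rangle\ge\frac c{\eps_k}\sum_{j\ge k}|\eta_j|^2\ge c\,w_k\frac{|\eta_k|}{\eps_k}\ge c\,w_k|u_k'| .
\]
Therefore
\[
2w_k'+c|u_k'|\le C\Big(1+|z'|+\sum_{j<k}|u_j'|\Big)\qquad\text{a.e.}
\]
This also holds a.e.\ on $\{w_k=0\}$, where $u_k'=0$ and $w_k'=0$. We integrate over $(a,b)$ and use $|w_k(b)-w_k(a)|\le C\Delta(a,b)$. Induction on $k$ gives \eqref{goal}.
\end{proof}

\section{Limit passage with vanishing viscosity}\label{s:limit}

\para{The profile.}
Let $\fC$ be the family of closed convex subsets of $\R^d$ that contain $0$. Let $\varrho$ be the multiple of the standard Gaussian measure with $\int|\xi|\dd\varrho=1$, and put
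\[
\sfd(A,A'):=\int_{\R^d}|\dist(\xi,A)-\dist(\xi,A')|\dd\varrho(\xi)\le1 .
\]
Convergence for $\sfd$ is locally uniform convergence of the distance functions, that is, Kuratowski convergence. The space $(\fC,\sfd)$ is compact, and the projections of a point onto converging sets converge \cite[Ch.~4]{RW98}. Moreover,
\begin{align}
A\subset A'&\quad\Longrightarrow\quad\sfd(A,A')=\sfd(A,\R^d)-\sfd(A',\R^d),\label{nested}\\
A\subset\lambda A',\ A'\subset\lambda A,\ \lambda\ge1&\quad\Longrightarrow\quad\sfd(A,A')\le\lambda-1 .\label{dilate}
\end{align}
For \eqref{dilate}, note that the projection $y$ of $\xi$ onto $A$ satisfies $|y|\le|\xi|$ and $y/\lambda\in A'$.

Consider the sublevel sets
\[
A_\eps^r(q):=\{\xi:\ \cR_\eps^*(q,\xi)\le r\}\in\fC,\qquad r\in[1,\infty].
\]
They satisfy $A_\eps^r\subset A_\eps^{r'}\subset(r'/r)A_\eps^r$ for $r\le r'<\infty$, and they exhaust $\R^d$. So they depend continuously on $r\in[1,\infty]$. By \eqref{Gamma}, \eqref{dualR3} and \eqref{dilate},
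\begin{equation}\label{Aq}
A_\eps^1(q)\to K(q),\qquad\sfd\big(A_\eps^r(q_1),A_\eps^r(q_2)\big)\le\omega_R(|q_1-q_2|)\quad\text{on }X_R .
\end{equation}

\begin{definition}
A \emph{profile} for $\cR_0$ is a continuous map $[0,1]\times\R^d\ni(\theta,q)\mapsto K_\theta(q)\in\fC$ that is nondecreasing in $\theta$, with $K_0(q)=K(q)$ and $K_1(q)=\R^d$. The family $(\cR_\eps)$ \emph{has this profile} if, for every $q$,
\begin{itemize}
\item[(P1)] each cluster point of a sequence $A_\eps^{r_\eps}(q)$ with $r_\eps\in[1,\infty)$ is one of the sets $K_\theta(q)$;
\item[(P2)] each set $K_\theta(q)$ is the limit of such a sequence.
\end{itemize}
\end{definition}

\begin{proposition}\label{pr:comp}
Every family $(\cR_\eps)$ satisfying \textup{(R1)--(R3)} has a subsequence that has a profile.
\end{proposition}

\begin{proof}
By continuity in $r$ and \eqref{nested}, exactly one of the sets $A_\eps^r(q)$, $r\in[1,\infty]$, has distance $(1-\theta)\,\sfd(A_\eps^1(q),\R^d)$ from $\R^d$. Call it $K_{\eps,\theta}(q)$. As $\theta$ runs through $[0,1]$, these sets increase and run through all the $A_\eps^r(q)$. By \eqref{nested} they are $1$-Lipschitz in $\theta$.

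Let $q_1,q_2\in X_R$, $\omega:=\omega_R(|q_1-q_2|)$, and $K_{\eps,\theta}(q_1)=A_\eps^r(q_1)$. By \eqref{Aq}, the distances of $A_\eps^r(q_2)$ and of $K_{\eps,\theta}(q_2)$ from $\R^d$ differ by at most $2\omega$. These two sets are nested, so $\sfd(K_{\eps,\theta}(q_1),K_{\eps,\theta}(q_2))\le3\omega$.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in $(\theta,q)$. The limit is a profile, by \eqref{Aq} and because inclusions pass to the limit. Uniform convergence in $\theta$ gives (P1) and (P2); in (P2) a level $r_\eps=\infty$ can be replaced by a large finite one.
\end{proof}

\para{Balanced-Viscosity solutions.}
From now on we assume that $(\cR_\eps)$ has the profile $(K_\theta)$. Define
\[
\cH_\theta(q,v):=\sup_{\xi\in K_\theta(q)}\langle\xi,v\rangle,\qquad
\vartheta(q,\xi):=\min\{\theta\in[0,1]:\ \xi\in K_\theta(q)\}.
\]
Both functions are lower semicontinuous in all their arguments, and $\cH_0=\cR_0$. For $\tau\ge0$ put
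\[
\cM(q,\tau,v,\xi):=
\begin{cases}
\cH_{\vartheta(q,\xi)}(q,v)&\text{if }\tau\,\vartheta(q,\xi)=0,\\
\infty&\text{otherwise.}
\end{cases}
\]
Thus dissipation is measured by the smallest set of the profile that contains the force. In particular, $\cM$ does not depend on how the profile is parameterized.

\begin{definition}
Let $(\sft,\sfq)\in\AC([0,S];[0,T]\times\R^d)$, with $\sft$ nondecreasing. The curve is a \emph{parameterized Balanced-Viscosity (pBV) solution} for the profile $(K_\theta)$ if, for all $s_1\le s_2$,
\begin{equation}\label{edb}
\begin{aligned}
&\cE(\sft(s_2),\sfq(s_2))+\int_{s_1}^{s_2}\cM\big(\sfq,\sft',\sfq',-\D_q\cE(\sft,\sfq)\big)\dd s\\
&\qquad=\cE(\sft(s_1),\sfq(s_1))+\int_{s_1}^{s_2}\partial_t\cE(\sft,\sfq)\,\sft'\dd s .
\end{aligned}
\end{equation}
\end{definition}

Clearly $\cM(q,\tau,v,\xi)\ge\langle\xi,v\rangle$. Let $\Sigma(q,\xi)$ be the \emph{contact set} of the pairs $(\tau,v)\in[0,\infty)\times\R^d$ for which equality holds. By the chain rule, \eqref{edb} is equivalent to
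\begin{equation}\label{contact}
(\sft',\sfq')\in\Sigma\big(\sfq,-\D_q\cE(\sft,\sfq)\big)\qquad\text{a.e.\ in }(0,S).
\end{equation}

\begin{lemma}\label{le:contact}
The set $\Sigma(q,\xi)$ is a closed convex cone. A pair $(\tau,v)$ with $\tau\ge0$ belongs to it if and only if
\begin{equation}\label{normal}
\tau\theta=0\quad\text{and}\quad v\in N_{K_\theta(q)}(\xi)\qquad\text{for some }\theta\in[0,1].
\end{equation}
In that case \eqref{normal} holds with $\theta=\vartheta(q,\xi)$.
\end{lemma}

\begin{proof}
Write $\vartheta=\vartheta(q,\xi)$. By definition, $\Sigma(q,\xi)$ is described by \eqref{normal} with $\theta=\vartheta$, so it is a closed convex cone. If \eqref{normal} holds for some $\theta$, then $\xi\in K_\theta(q)$ and hence $\vartheta\le\theta$. Thus $\tau\vartheta=0$ and $N_{K_\theta(q)}(\xi)\subset N_{K_\vartheta(q)}(\xi)$.
\end{proof}

\begin{lemma}\label{le:closure}
Suppose that, along a subsequence, $(q_\eps,\xi_\eps,\tau_\eps,v_\eps)\to(q,\xi,\tau,v)$, where $\tau_\eps\ge0$ and $v_\eps\in\tau_\eps\,\partial\cR_\eps^*(q_\eps,\xi_\eps)$. Then $(\tau,v)\in\Sigma(q,\xi)$.
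\end{lemma}

\begin{proof}
With $r_\eps:=\cR_\eps^*(q_\eps,\xi_\eps)$ we have
\begin{equation}\label{subgr}
\langle v_\eps,\tilde\xi-\xi_\eps\rangle\le\tau_\eps\big(\cR_\eps^*(q_\eps,\tilde\xi)-r_\eps\big)\qquad\text{for all }\tilde\xi\in\R^d .
\end{equation}
After a further extraction, either $(r_\eps)$ is bounded or $r_\eps\to\infty$.

In the first case $\xi\in K(q)$ by \eqref{Gamma}. Also by \eqref{Gamma}, every $\tilde\xi\in K(q)$ is a limit of points $\tilde\xi_\eps$ with $\cR_\eps^*(q_\eps,\tilde\xi_\eps)\to0$. Inserting these in \eqref{subgr} gives $\langle v,\tilde\xi-\xi\rangle\le0$. So \eqref{normal} holds with $\theta=0$.

In the second case the choice $\tilde\xi=0$ gives $\tau_\eps r_\eps\le\langle v_\eps,\xi_\eps\rangle$, so $\tau=0$. By compactness, (P1) and \eqref{Aq}, we may assume that $A_\eps^{r_\eps}(q_\eps)\to K_\theta(q)$ for some $\theta$. By \eqref{subgr}, $v_\eps$ is normal to $A_\eps^{r_\eps}(q_\eps)$ at $\xi_\eps$. This passes to the Kuratowski limit and gives $v\in N_{K_\theta(q)}(\xi)$.
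\end{proof}

\para{The convergence theorem.}
For later use we allow a small additional force:
\begin{equation}\label{forced}
\partial\cR_\eps(q_\eps,q_\eps')+\D_q\cE(t,q_\eps)\ni f_\eps,\qquad f_\eps\to0\ \text{ in }L^\infty(0,T;\R^d).
\end{equation}

\begin{theorem}\label{th:conv}
Let $(\cR_\eps)$ have the profile $(K_\theta)$.

\textup{(a)} Let $q_\eps$ be solutions of \eqref{forced} that satisfy \eqref{BV}, and let $\sft_\eps\in\AC([0,S];[0,T])$ be nondecreasing. If $(\sft_\eps,q_\eps\circ\sft_\eps)$ converges uniformly to an absolutely continuous curve $(\sft,\sfq)$, then this curve is a pBV solution.

\textup{(b)} Assume \textup{(E1)}, and either \textup{(L)} or \textup{(Q)}. Let $q_\eps$ be any solutions of \eqref{visc} with $q_\eps(0)\to q^0$, and parameterize their graphs proportionally to $t+\int_0^t|q_\eps'|$. Then a subsequence converges uniformly to a pBV solution with $\sfq(0)=q^0$, $\sft(0)=0$, $\sft(S)=T$, and
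\begin{equation}\label{bilip}
c\,(s_2-s_1)\le\sft(s_2)-\sft(s_1)+|\sfq(s_2)-\sfq(s_1)|\le s_2-s_1\qquad\text{for all }s_1\le s_2 .
\end{equation}
\end{theorem}

The equi-integrable parameterizations of \cite[Thm.~4.5]{MRS16} have subsequences as in (a). By \eqref{bilip}, the limit in (b) is non-degenerate without a second reparameterization; compare \cite[Rem.~4.7]{MRS16}.

\begin{proof}
\step{Part (a).}
Write $y_\eps=(\sft_\eps,\sfq_\eps):=(\sft_\eps,q_\eps\circ\sft_\eps)$ and $y:=(\sft,\sfq)$. The functions $\ell_\eps(s):=\int_0^s|y_\eps'|$ are uniformly bounded by \eqref{BV}. By Helly's theorem we may assume that they converge pointwise to a nondecreasing function $\ell$. Each $q_\eps$ is Lipschitz. So at almost every point either $y_\eps'=0$, or
\[
\sfq_\eps'\in\sft_\eps'\,\partial\cR_\eps^*(\sfq_\eps,\xi)\quad\text{for some $\xi$ with}\quad|\xi+\D_q\cE(y_\eps)|\le\|f_\eps\|_\infty .
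\]

Fix $s\in(0,S)$ at which $y$ and $\ell$ are differentiable. Put $\Sigma:=\Sigma(\sfq(s),-\D_q\cE(y(s)))$, and let $\delta>0$. There is $h_0>0$ such that, for all small $\eps$,
\[
\dist(y_\eps',\Sigma)\le\delta|y_\eps'|\qquad\text{a.e.\ in }(s,s+h_0).
\]
Otherwise the unit vectors $y_\eps'/|y_\eps'|$, taken along a subsequence at suitable points $s_\eps\to s$, would contradict Lemma \ref{le:closure}.

The distance from a convex cone is sublinear. So for $0<h<h_0$,
\[
\dist\big(y_\eps(s+h)-y_\eps(s),\Sigma\big)\le\delta\big(\ell_\eps(s+h)-\ell_\eps(s)\big).
\]
We let $\eps\to0$, divide by $h$, and let $h\to0$. This gives $\dist(y'(s),\Sigma)\le\delta\ell'(s)$. Since $\delta$ is arbitrary, \eqref{contact} follows.

\step{Part (b).}
Let $\mathsf s_\eps(t):=t+\int_0^t|q_\eps'|$ and $S_\eps:=\mathsf s_\eps(T)$. By Theorem \ref{th:length}, \eqref{BV} holds, and we may assume $S_\eps\to S\ge T$. Put $\sft_\eps(s):=\mathsf s_\eps^{-1}(sS_\eps/S)$. For $s_1\le s_2$, \eqref{chord} gives
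\[
\Delta_\eps\big(\sft_\eps(s_1),\sft_\eps(s_2)\big)\le\frac{S_\eps}S(s_2-s_1)\le(1+C)\,\Delta_\eps\big(\sft_\eps(s_1),\sft_\eps(s_2)\big).
\]
By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and the limit satisfies \eqref{bilip}. It is a pBV solution by (a).
\end{proof}

\section{The limit system and its physical interpretation}\label{s:phys}

Our main result characterizes the solutions just obtained.

\begin{theorem}\label{th:main}
Assume \textup{(R1)--(R3)} and \textup{(E)}, and let $(\cR_\eps)$ have the profile $(K_\theta)$, as is always the case along a subsequence. For $(\sft,\sfq)\in\AC([0,S];[0,T]\times\R^d)$ with $\sft$ nondecreasing, the following are equivalent.
\begin{itemize}
\item[(i)] The curve $(\sft,\sfq)$ is a pBV solution.
\item[(ii)] There is a Borel function $\theta:[0,S]\to[0,1]$ such that, a.e.\ in $(0,S)$,
\[
\partial\cH_{\theta}(\sfq,\sfq')+\D_q\cE(\sft,\sfq)\ni0\qquad\text{and}\qquad\sft'\theta=0 .
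\]
\end{itemize}
If the $\cR_\eps$ do not depend on $q$ and $\sft$ is surjective, these are also equivalent to:
\begin{itemize}
\item[(iii)] There are forces $f_\eps$ and solutions $q_\eps$ as in \eqref{forced}, with $q_\eps(0)=\sfq(0)$, and increasing absolutely continuous bijections $\sft_\eps:[0,S]\to[0,T]$, such that $(\sft_\eps,q_\eps\circ\sft_\eps)\to(\sft,\sfq)$ in $W^{1,1}(0,S)$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\xi\in\partial\cH_\theta(q,v)$ if and only if $v\in N_{K_\theta(q)}(\xi)$. So (i) and (ii) are equivalent by \eqref{contact} and Lemma \ref{le:contact}; one can take the Borel function $\theta=\vartheta(\sfq,-\D_q\cE(\sft,\sfq))$. Theorem \ref{th:conv}(a) shows that (iii) implies (i). It remains to deduce (iii) from (i). We drop the argument $q$ from the potentials and the sets.

\step{Step 1: approximation of the contact set.}
Let
\[
Z_\eps:=\{(\tau,v,\xi):\ \tau>0,\ \xi\in\partial\cR_\eps(v/\tau)\},
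\]
and let $Z$ be the closed set of points whose distance from $Z_\eps$ tends to $0$. We claim that $(\tau,v)\in\Sigma(\xi)$ implies $(\tau,v,\xi)\in Z$.

Suppose first that $\xi\in K$, so that $\xi\in\partial\cR_0(v)$. By Attouch's theorem \cite[Thm.~12.35]{RW98}, (R2) implies that the graphs of $\partial\cR_\eps$ converge to the graph of $\partial\cR_0$. This proves the claim for $\tau>0$. The case $\tau=0$ follows because $Z$ is closed.

Now let $\xi\notin K$, so that $\tau=0$. If $v=0$, we use the points $(\tau_\eps,\tau_\eps w_\eps,\xi)$, with $w_\eps\in\partial\cR_\eps^*(\xi)$ and $\tau_\eps$ sufficiently small. If $v\ne0$, choose by (P2) finite levels $r_\eps\ge1$ with $A_\eps^{r_\eps}\to K_{\vartheta(\xi)}$. Let $\xi_\eps$ be the projection of $\xi+v$ onto $A_\eps^{r_\eps}$, and put $v_\eps:=\xi+v-\xi_\eps$. The projection of $\xi+v$ onto $K_{\vartheta(\xi)}$ is $\xi$. Hence $\xi_\eps\to\xi$ and $v_\eps\to v$.

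For small $\eps$ the vector $v_\eps$ is a nonzero normal to $A_\eps^{r_\eps}$ at $\xi_\eps$. So $\cR_\eps^*(\xi_\eps)=r_\eps>\min\cR_\eps^*$. At such a point the normal cone to the sublevel set is generated by the subdifferential \cite[Cor.~23.7.1]{Roc70}. Thus $v_\eps\in\tau_\eps\,\partial\cR_\eps^*(\xi_\eps)$ for some $\tau_\eps>0$. Since $\xi\notin K$, \eqref{Gamma} gives $r_\eps\to\infty$. Then $\tau_\eps r_\eps\le\langle v_\eps,\xi_\eps\rangle$ gives $\tau_\eps\to0$, and the claim is proved.

\step{Step 2: construction of the curves.}
Let $\xi:=-\D_q\cE(\sft,\sfq)$ and $g:=1+\sft'+|\sfq'|$. By \eqref{contact} and Step 1, the map $(\sft'/g,\sfq'/g,\xi)$ takes its values, a.e., in a compact subset of $Z$. On this subset $\dist(\cdot,Z_\eps)\to0$ uniformly. So the map is the $L^\infty$ limit of Borel maps $(\tau_\eps,v_\eps,\xi_\eps)$ that take finitely many values, all in $Z_\eps$. Set
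\[
\sft_\eps(s):=c_\eps\int_0^sg\tau_\eps,\qquad
\sfq_\eps(s):=\sfq(0)+c_\eps\int_0^sgv_\eps,\qquad
c_\eps:=T\Big/\!\int_0^Sg\tau_\eps .
\]
Then $c_\eps\to1$, and $(\sft_\eps,\sfq_\eps)\to(\sft,\sfq)$ in $W^{1,1}$. Each $\sft_\eps$ has a Lipschitz inverse, and $q_\eps:=\sfq_\eps\circ\sft_\eps^{-1}$ is Lipschitz with $q_\eps'\circ\sft_\eps=v_\eps/\tau_\eps$ a.e. Hence $q_\eps$ solves \eqref{forced} with
\[
f_\eps\circ\sft_\eps:=\xi_\eps+\D_q\cE(\sft_\eps,\sfq_\eps),
\]
and this force tends to $0$ in $L^\infty$.
\end{proof}

While the external time runs, $\theta=0$ and (ii) is the rate-independent law. At a jump the force may leave the elastic domain. The system then obeys a rate-independent law for an enlarged domain, just large enough to contain the force. The viscosity enters only through the way in which this domain grows. The next result shows that any continuous growth is possible.

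\begin{proposition}\label{pr:real}
Let $\cR_0:\R^d\to[0,\infty]$ be convex, lower semicontinuous and positively $1$-homogeneous, with $\cR_0(0)=0$ and $\cR_0(v)\ge c_0|v_z|$. Every state-independent profile for $\cR_0$ is the profile of a state-independent family satisfying \textup{(R1)--(R3)}.
\end{proposition}

\begin{proof}
For $\eps=1/k$ with $k\ge2$, define $\cR_\eps$ through its conjugate
\[
\cR_\eps^*(\xi):=\max_{0\le j\le k}k^{4j+4}\dist(\xi,K_{j/k})^2 .
\]
This function is finite and convex, vanishes on $K$, and is at least $k^4\dist(\cdot,K)^2$. So (R1) holds, and $\cR_0(v)\le\cR_\eps(v)\le\cR_0(v)+|v|^2/(4k^4)$, which gives (R2).

The set $A_\eps^r$ is defined by the inequalities $\dist(\xi,K_{j/k})\le\rho_j:=\sqrt r\,k^{-2j-2}$. Let $i$ be the least index with $\rho_i\le k$, and let $i=k$ if there is none. Then $\rho_j>k$ for $j<i$, and $\rho_{i+1}\le1/k$ if $i<k$. Therefore
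\[
K_{i/k}\cap\{|\xi|\le k\}\ \subset\ A_\eps^r\ \subset\ K_{\min\{(i+1)/k,1\}}+\{|\xi|\le1/k\}.
\]
If $i/k\to\theta$, both bounds converge to $K_\theta$. This gives (P1). Every index $i$ occurs, for $\sqrt r=k^{2i+3}$, which gives (P2).
\end{proof}

We now make the limit system explicit for quadratic viscosities. Let $\cR_0=\cR_0(q,v_z)$ be finite and continuous, as in \cite{MRS16}. Let $\R^d=Y_1\oplus\dots\oplus Y_N$ be an orthogonal splitting, not necessarily related to $(u,z)$, and denote components by the index $j$. Consider
\begin{equation}\label{Nrate}
\cR_\eps(q,v)=\cR_0(q,v)+\sum_{j=1}^N\frac{\eps_j}2\langle\bbV_j(q)v_j,v_j\rangle,
\qquad\eps_1\to0,\quad\frac{\eps_{j+1}}{\eps_j}\to0,
\end{equation}
where $\bbV_j(q)$ is symmetric and positive definite on $Y_j$, and continuous in $q$.

\begin{corollary}\label{cor:N}
The family \eqref{Nrate} has a profile. A curve as in Theorem \ref{th:main} is a pBV solution if and only if there are Borel functions $\theta_1,\dots,\theta_N$ with values in $[0,1]$ and $\sigma$ with values in $\R^d$ such that, a.e., $\sigma\in\partial\cR_0(\sfq,\sfq')$ and
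\begin{equation}\label{Nsys}
\begin{gathered}
\theta_j\bbV_j(\sfq)\sfq_j'+(1-\theta_j)\big(\sigma+\D_q\cE(\sft,\sfq)\big)_j=0,\qquad\sft'\theta_j=0\qquad(1\le j\le N),\\
\theta_{j+1}(1-\theta_j)=0\qquad(1\le j<N).
\end{gathered}
\end{equation}
Moreover, for any constant symmetric positive definite matrices $\bbV_\eps\to0$, a subsequence of $\cR_0+\frac12\langle\bbV_\eps v,v\rangle$ has the same profile as a family \eqref{Nrate} with $N\le d$.
\end{corollary}

\begin{proof}
Put $|\beta_j|_j^2:=\langle\bbV_j(q)^{-1}\beta_j,\beta_j\rangle$. The conjugate of a sum is the infimal convolution of the conjugates, so
\[
A_\eps^r(q)=K(q)+\Big\{\beta:\ \sum_j\frac{|\beta_j|_j^2}{2r\eps_j}\le1\Big\}.
\]
The set $K(q)$ is compact. Along any subsequence, at most one of the sequences $r_\eps\eps_j$ has a finite positive limit. Hence the cluster points of $A_\eps^{r_\eps}(q)$ are the sets $K(q)+B_{j,\rho}$, where
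\[
B_{j,\rho}:=Y_1\oplus\dots\oplus Y_{j-1}\oplus\{|\beta_j|_j\le\rho\}\oplus\{0\},\qquad\rho\in[0,\infty].
\]
Each is a limit: take $2r_\eps\eps_j=\rho^2$ for $0<\rho<\infty$, and a diagonal sequence otherwise. Since $B_{j,\infty}=B_{j+1,0}$, these sets form a profile.

A vector $v$ is normal to $K(q)+B_{j,\rho}$ at $\xi$ if and only if $\xi=\sigma+\beta$ with $\sigma\in\partial\cR_0(q,v)$ and $v\in N_{B_{j,\rho}}(\beta)$. The last condition holds for some $\rho$ if and only if
\[
v_i=0\ \ (i<j),\qquad\beta_i=0\ \ (i>j),\qquad\theta_j\bbV_jv_j=(1-\theta_j)\beta_j\ \text{ for some }\theta_j\in[0,1].
\]
The solutions of the last line of \eqref{Nsys} are exactly the vectors $(1,\dots,1,\theta_j,0,\dots,0)$. Where $\sft'>0$, both \eqref{contact} and \eqref{Nsys} say that $-\D_q\cE\in\partial\cR_0(\sfq,\sfq')$. So by Lemma \ref{le:contact} the two conditions are pointwise equivalent. The admissible $(\sigma,\theta_1,\dots,\theta_N)$ are given by a closed, locally bounded relation, and hence admit a Borel selection.

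For the last assertion, pass to a subsequence along which orthonormal eigenbases of $\bbV_\eps$ converge and all ratios of eigenvalues converge in $[0,\infty]$. Group the eigenvalues whose ratios have finite positive limits, and order the groups by decreasing size. Let $\eps_j$ be an eigenvalue in group $j$, let $Y_j$ be spanned by the limits of the eigenvectors of that group, and let $\bbV_j$ be diagonal with the limit ratios to $\eps_j$ as entries. The sublevel sets then have the limits computed above.
\end{proof}

At each moment of a jump, then, at most one block moves viscously. All slower blocks are frozen, and in all faster blocks the force is balanced by friction alone.

System \eqref{two} is the case $N=2$ with $(q_1,q_2)=(z,u)$ if $\alpha>1$, the case $N=2$ with $(q_1,q_2)=(u,z)$ if $\alpha<1$, and the case $N=1$ if $\alpha=1$. In these cases $\cM$ is the functional $\cM_0$ of \cite{MRS16}, and \eqref{Nsys} is \eqref{twolim}. So Corollary \ref{cor:N} contains \cite[Thm.~5.3]{MRS16}.

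\section{Examples}\label{s:ex}

The first example exhibits a jump law outside the known trichotomy. The other two test the hypotheses of Theorem \ref{th:length}.

\subsection{The faster variable may depend on the force}
Let $n=m=1$ and $\xi=(\eta,\zeta)$. We use thermally activated kinetics of the type studied in \cite{BR17}, with different prefactors for the two variables:
\[
\cR_\eps^*(\eta,\zeta)=\eps\,\mathrm e^{1/\eps}\big(\cosh(\eta/\eps)-1\big)+\eps\,\mathrm e^{-1/\eps}\big(\cosh(\zeta/\eps)-1\big).
\]
Conditions (R1)--(R3) and (L) hold, with $\cR_0(v)=|v_z|$. The set $A_\eps^r$ lies between the two rectangles on which each summand is at most $r/2$, respectively $r$. If $\eps\log r_\eps\to\rho\in[0,\infty]$, both rectangles converge to
\[
\big\{|\eta|\le\max\{\rho-1,0\},\ \ |\zeta|\le\rho+1\big\}.
\]
These sets form the profile.

Consider a jump with $\eta\ne0$ and $|\zeta|>1$. Then $z$ is frozen where $|\zeta|<2+|\eta|$, and $u$ is frozen where $|\zeta|>2+|\eta|$. Both may move where $|\zeta|=2+|\eta|$. So one system combines the blocking rules of the cases $\alpha>1$ and $\alpha<1$.

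\subsection{Uniform convexity is necessary}\label{ss:convex}
Let $W\in\mathrm C^2(\R^n)$ with $W(u)\ge c|u|^2-C$. For $f\in\mathrm C^1([0,T];\R^n)$ and a large constant $C_f$, the energy
\[
\cE(t,u,z)=W(u)-\langle f(t),u\rangle+\tfrac12|z|^2+C_f
\]
satisfies (E). It satisfies (E1) if and only if $\D^2W$ is positive definite everywhere. With $\alpha=1$, unit viscosities and $z\equiv0$, system \eqref{two} reduces to
\begin{equation}\label{gf}
\eps u_\eps'+\D W(u_\eps)=f(t).
\end{equation}

\begin{proposition}
If $\D^2W$ is not positive definite everywhere, there are $f\in\mathrm C^1$ and an initial value such that the solutions of \eqref{gf} converge, locally uniformly on $[0,T)$, to a curve of infinite length. In particular \eqref{BV} fails.
\end{proposition}

\begin{proof}
The open set $\Omega:=\{\D^2W>0\}$ contains the minimizers of $W-\frac c2|u|^2$, and $\Omega\ne\R^n$. So there is a segment $[p_0,p)\subset\Omega$ with $p\notin\Omega$, and a unit vector $e$ with $\D^2W(p)e=0$.

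Choose points $p_k\to p$, ordered along this segment, and integers $N_k$ such that the segments $I_k:=[p_k,p_k+e/(2N_k)]$ lie in $\Omega$ and $|\D^2W\,e|\le2^{-k}$ on $I_k$. Consider the polygonal path that follows $[p_0,p)$ and, at each $p_k$, runs $N_k$ times back and forth along $I_k$. It has infinite length. Let $\gamma_i:[0,1]\to\Omega$ be its edges, parameterized affinely. The numbers $\Lambda_i:=\max|(\D W\circ\gamma_i)'|$ are summable.

Choose times $T_i>0$ with $\sum T_i=T$ and $\Lambda_i/T_i\to0$. Traverse the edge $\gamma_i$ in time $T_i$, by rescaling one smooth increasing parameterization that has zero speed at both ends. This gives $\gamma\in\mathrm C^1([0,T);\Omega)$. The derivative of $f:=\D W\circ\gamma$ tends to $0$ at $T$, so $f\in\mathrm C^1([0,T];\R^n)$.

Let $u_\eps(0)=p_0$ and $T'<T$. In a neighborhood of $\gamma([0,T'])$ we have $\D^2W\ge\mu>0$. As long as $y:=u_\eps-\gamma$ is small, $\eps|y|'\le-\mu|y|+\eps|\gamma'|$. Hence $y=O(\eps)$ on $[0,T']$.
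\end{proof}

Within this class of energies, (E1) is therefore necessary and sufficient for \eqref{BV} to hold for all loads and initial data.

\subsection{H\"older dependence on the state is not enough}
Let $n=m=1$ and $\cE=\frac12u^2+W(z)$, where $W$ is smooth and positive, grows quadratically, and satisfies $W'=-3$ on $[0,1]$. Define
\[
b(1-h):=\tfrac32+\tfrac12h^{-2}\mathrm e^{-1/h}\sin\big(\mathrm e^{1/h}\big)\qquad\text{for }0<h\le1,
\]
and extend $b$ continuously to $\R$ by constants. Then $1\le b\le2$ and
\[
|b'(1-h)|=\tfrac12h^{-4}\big|\cos\big(\mathrm e^{1/h}\big)\big|+O(1).
\]
For small $h$, the variation of $b$ on $[0,1-h]$ is thus at least $ch^{-3}$. Using the derivative for $h\ge1/\log(1/r)$ and the amplitude for smaller $h$, we see that $b$ has the modulus of continuity $Cr\log^4(1/r)$ for small $r$.

For $a,\delta\in(0,1)$ consider
\[
\cR_\eps(q,v):=(3-b(z))|v_z|+\frac\eps2\big(|v_z-av_u|^2+\delta|v_u|^2\big).
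\]
However $a$ and $\delta$ depend on $\eps$, conditions (E), (E1) and (R1)--(R3) hold, with a modulus $\omega_R$ that is H\"older of every exponent below $1$.

Denote by a dot the derivative in the fast time $t/\eps$. As long as $z\in[0,1)$ and $\dot z>0$, system \eqref{visc} reads
\[
\dot z=b(z)+a\dot u,\qquad\delta\dot u=ab(z)-u .
\]
Start from $(u,z)=(ab(0),0)$. The function $y:=a\dot u$ satisfies $y(0)=0$ and
\[
\delta\dot y=a^2b'(z)\big(b(z)+y\big)-y .
\]
For small $a$ we have $a^2|b'|\le\frac1{10}$ on $[0,z_a]$, where $z_a:=1-C\sqrt a$. Until $z$ reaches $z_a$, it follows that $|y|\le\frac12$, $\dot z\ge\frac12$ and $|u-ab(z)|\le\delta/(2a)$. So $z$ reaches $z_a$ before the time $t=2\eps$, and afterwards we continue the solution to $[0,T]$.

As $\delta\to0$, the component $u$, viewed as a function of $z\in[0,z_a]$, converges uniformly to $ab$. For $\delta$ small in terms of $a$, its variation is therefore at least $ca\cdot a^{-3/2}$. Taking $a=\eps$, we obtain $\int_0^T|u_\eps'|\dd t\ge c\,\eps^{-1/2}$. Thus the Lipschitz condition (L) cannot be weakened to a H\"older condition.

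\end{document}
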